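\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Note}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Gr\"unbaum's inequality]{Gr\"unbaum's inequality for maximal sections and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that
\begin{align*}
\frac{\int_{E\cap\theta^+} f(x)\,dx}{\sup_{y\in E^\perp}\int_{y+E} f(x)\,dx}
\geq \left(\frac{k\gamma+1}{(n+1)\gamma+1}\right)^{\frac{k\gamma+1}{\gamma}}
\end{align*}
whenever $-\frac{1}{n+1}<\gamma\leq\infty$, $f$ is a $\gamma$-concave probability density on $\R^n$ with centroid at the origin, $E$ is a $k$-dimensional subspace, and $\theta^+$ is a halfspace through the origin with inner normal $\theta\in E$. We find all cases of equality, and no positive bound exists for smaller $\gamma$. For $k<n$, this bound was known only for $\gamma\geq0$, and only with the central section in the denominator. We then extend the inequality from volume to arbitrary mixed volumes. In particular, the intrinsic volumes of a convex body $K\subset\R^n$ with centroid at the origin satisfy
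\begin{align*}
\frac{V_i(K\cap E\cap\theta^+)}{\max_{y\in E^\perp}V_i\big(K\cap(y+E)\big)}\geq\left(\frac{i}{n+1}\right)^i,\qquad 1\leq i\leq k\leq n.
\end{align*}
All of these constants are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A hyperplane through the centroid of a convex body cannot cut off a very small piece. Let $K\subset\R^n$ be a {\it convex body}, meaning a compact convex set with interior points, and suppose its {\it centroid} $g(K):=\vol_n(K)^{-1}\int_K x\,dx$ is the origin $o$. For $\theta\in S^{n-1}$, write $\theta^+:=\{x:\langle x,\theta\rangle\geq0\}$. Gr\"unbaum \cite{G} proved
\begin{align}\label{Grunbaum}
\frac{\vol_n(K\cap\theta^+)}{\vol_n(K)}\geq\left(\frac{n}{n+1}\right)^n .
\end{align}
Cones whose base is orthogonal to $\theta$ and whose vertex lies in $\theta^+$ give equality.

Fradelizi, Meyer, and Yaskin \cite{FMY} asked for the analogue of (\ref{Grunbaum}) inside a $k$-dimensional subspace $E$ containing $\theta$. Stephen and Zhang \cite{SZ} solved the corresponding problem for the orthogonal projection $K|E$. The question itself was answered by Myroshnychenko, Stephen, and Zhang \cite{MSZ}:
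\begin{align}\label{MSZ bodies}
\frac{\vol_k(K\cap E\cap\theta^+)}{\vol_k(K\cap E)}\geq\left(\frac{k}{n+1}\right)^k .
\end{align}
For $k=1$ this is the classical inequality of Minkowski and Radon \cite[pp.~57--58]{BF}. The main theorem of \cite{MSZ} is a functional inequality. If $\gamma>0$ and $f$ is an integrable $\gamma$-concave function on $\R^n$ with centroid at the origin, then
\begin{align}\label{MSZ functions}
\frac{\int_{E\cap\theta^+}f(x)\,dx}{\int_E f(x)\,dx}\geq c(n,k,\gamma):=\left(\frac{k\gamma+1}{(n+1)\gamma+1}\right)^{\frac{k\gamma+1}{\gamma}} .
\end{align}
We extend this notation by $c(n,k,0):=e^{k-n-1}$ and $c(n,k,\infty):=\big(\frac{k}{n+1}\big)^k$. The log-concave case $\gamma=0$ is due to Meyer, Nazarov, Ryabogin, and Yaskin \cite{MNRY}.

Negative values of $\gamma$, which allow heavy tails, have since been treated for $k=n$ by Brunel, Ohta, and Serres \cite{BOS}, and by Fradelizi, Langharst, Liu, Mar\'in Sola, and Tang \cite{FLLMT}, who also found the equality cases. Stephen and Yaskin \cite{SY} extended (\ref{MSZ bodies}) to dual volumes. Other variants of (\ref{Grunbaum}) can be found in \cite{AMMY,LY,MRTY}. To our knowledge, (\ref{MSZ functions}) has not been improved for $k<n$.

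Our first result strengthens (\ref{MSZ functions}) in two ways. The central section in the denominator can be replaced by the {\it largest} parallel section with no loss in the constant, and $\gamma$ may be any number in $\big(-\frac1{n+1},\infty\big]$:
\begin{align}\label{intro max}
\int_{E\cap\theta^+}f(x)\,dx\geq c(n,k,\gamma)\sup_{y\in E^\perp}\int_{y+E}f(x)\,dx .
\end{align}
This range of $\gamma$ cannot be enlarged. Theorem \ref{main} gives the equality conditions for all $k$ and $\gamma$.

Compare (\ref{intro max}) with Fradelizi's sharp inequality \cite{F},
\begin{align}\label{Fradelizi}
\vol_k(K\cap E)\geq\left(\frac{k+1}{n+1}\right)^k\max_{y\in E^\perp}\vol_k\big(K\cap(y+E)\big).
\end{align}
Combining (\ref{MSZ bodies}) with (\ref{Fradelizi}) gives (\ref{intro max}) for convex bodies with a constant which is too small by the factor $\big(\frac{k+1}{n+1}\big)^k$. For $k=1$ and $\gamma=\infty$, inequality (\ref{intro max}) is the familiar inclusion $K-K\subset(n+1)K$.

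Our second result shows that volume can be replaced by any mixed volume. For $1\leq i\leq k$ and compact convex sets $C_1,\dots,C_{k-i}\subset E$, let $\Phi(L):=V(L[i],C_1,\dots,C_{k-i})$, where $L$ is repeated $i$ times. We prove
\begin{align}\label{intro mixed}
\Phi(K\cap E\cap\theta^+)\geq\left(\frac{i}{n+1}\right)^i\max_{y\in E^\perp}\Phi\big((K-y)\cap E\big),
\end{align}
together with the version for $\gamma$-concave functions, whose constant is $c(n,i,\gamma)$; see Theorem \ref{mixed}. These constants are optimal for every choice of convex bodies $C_j$. Taking balls for the $C_j$ gives the intrinsic volumes $V_i$. Inequality (\ref{Fradelizi}) was extended to intrinsic volumes in \cite{SY}, but we know of no such extension of (\ref{Grunbaum}) or (\ref{MSZ bodies}), apart from the constant $(n+1)^{-i}$ which follows from the inequality of Minkowski and Radon. For instance, (\ref{intro mixed}) shows that the surface area of $K\cap\theta^+$ is at least $\big(\frac{n-1}{n+1}\big)^{n-1}>e^{-2}$ times that of $K$.

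The proofs in \cite{MNRY,MSZ} deform $f$ into an extremal function. We retain their use of the Borell--Brascamp--Lieb inequality for tail integrals, but we finish with Jensen's inequality, as was done for $k=n$ in \cite{FLLMT}. The additional step is a sharp bound for the distribution of the tail integral at a random point. To reach mixed volumes, we build a substitute for Schwarz symmetrization out of Okounkov bodies \cite{KK,LM}. This construction is close to the one used by Jiang and Li \cite{JL} for the reverse Khovanskii--Teissier inequality.

Section 2 contains the proof of (\ref{intro max}) and its equality conditions. Mixed volumes are treated in Section 3, and in Section 4 we specialize both theorems to convex bodies.

\section{Maximal Sections of $\gamma$-Concave Functions}

Let $\gamma\in(-\infty,\infty]$. We call $f:\R^n\to[0,\infty)$ {\it $\gamma$-concave} if
\begin{align}\label{gamma def}
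f\big((1-\lambda)x+\lambda x'\big)\geq\big[(1-\lambda)f(x)^\gamma+\lambda f(x')^\gamma\big]^{\frac1\gamma}
\end{align}
whenever $0<\lambda<1$ and $f(x)f(x')>0$. The right-hand side means the geometric mean for $\gamma=0$ and the maximum for $\gamma=\infty$. Other formulas involving these two values are also understood as limits. A $\gamma$-concave function is $\gamma'$-concave for all $\gamma'<\gamma$, and it is continuous in the interior of its support.

We use the Borell--Brascamp--Lieb inequality (Theorem 10.1 in \cite{Ga}) in the following form. If $h$ is $\gamma$-concave on $\R^j\times\R^l$, $\gamma>-1/j$, and each $h(\cdot,y)$ is integrable, then $y\mapsto\int_{\R^j}h(x,y)\,dx$ is $\frac{\gamma}{j\gamma+1}$-concave.

\begin{note}
Throughout, $f$ is taken to be upper semicontinuous, which can be arranged by changing it on the boundary of its support. If $\gamma>-\frac{1}{n+1}$ and $0<\int f<\infty$, then
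\begin{align}\label{decay}
f(x)\leq A(1+|x|)^{-\alpha}\qquad\mbox{for some } A>0 \mbox{ and } \alpha>n+1 .
\end{align}
In particular, the centroid $g(f):=\int xf(x)\,dx\big/\int f(x)\,dx$ exists. To check this standard bound, choose $\gamma'<\min\{\gamma,0\}$ with $\gamma'>-\frac1{n+1}$. The function $u:=f^{\gamma'}$ is convex, with values in $(0,\infty]$, and $u\leq b<\infty$ on some ball $B$. If $\inf u=0$, then $u\leq2\lambda b$ on a translate of $\lambda B$ for every $0<\lambda<1$. This gives $\int f\geq(2\lambda b)^{1/\gamma'}\lambda^n\vol_n(B)\to\infty$ as $\lambda\to0$, so in fact $\inf u>0$. The convex set $\{u\leq b+1\}$ contains $B$ and has finite volume, so it is bounded. Hence $u$ grows at least linearly, and (\ref{decay}) follows.
\end{note}

For $s\leq1$, put $\Lambda:=1/s$ if $s>0$ and $\Lambda:=\infty$ otherwise. Define
\begin{align*}
e_s(\tau):=(1-s\tau)^{\frac1s},\qquad \omega_s(\tau):=-e_s'(\tau)=(1-s\tau)^{\frac1s-1},\qquad 0\leq\tau<\Lambda,
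\end{align*}
and set $\omega_s(\tau):=0$ for $\tau\geq\Lambda$. Thus $e_0(\tau)=\omega_0(\tau)=e^{-\tau}$. The function $e_s$ is a decreasing bijection from $[0,\Lambda)$ to $(0,1]$. If $h\leq1$ is $s$-concave, then $e_s^{-1}\circ h$ is convex on the convex set $\{h>0\}$.

Given a $k$-dimensional subspace $E$ and $\theta\in E\cap S^{n-1}$, let $\widetilde E:=\operatorname{span}(\theta,E^\perp)$. We write $(r,y)$ for the point $r\theta+y$ of $\widetilde E$, where $y\in E^\perp$. The marginal of $f$ on $\widetilde E$ is
\begin{align*}
F(p):=\int_{E\cap\theta^\perp}f(p+x)\,dx,\qquad p\in\widetilde E,
\end{align*}
so that $F=f$ when $k=1$.

\begin{thm}\label{main}
Let $E\subset\R^n$ be a $k$-dimensional subspace, $\theta\in E\cap S^{n-1}$, and $-\frac1{n+1}<\gamma\leq\infty$. If $f$ is $\gamma$-concave with $0<\int_{\R^n}f(x)\,dx<\infty$ and $g(f)=o$, then
\begin{align*}
\frac{\int_{E\cap\theta^+}f(x)\,dx}{\sup_{y\in E^\perp}\int_{y+E}f(x)\,dx}\geq c(n,k,\gamma).
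\end{align*}
Put $s:=\frac{\gamma}{k\gamma+1}$. Equality holds exactly when there are $m>0$, $p_0,\xi\in\widetilde E$, and a closed convex cone $\Gamma\subset\widetilde E$ of full dimension with vertex $o$, such that
\begin{itemize}
\item $\theta\in\Gamma$, and $\langle p,\xi\rangle>0$ for all $p\in\Gamma\setminus\{o\}$;
\item $F(p_0+p)=m\,\chi_\Gamma(p)\,\omega_s\big(\langle p,\xi\rangle\big)$ for almost every $p\in\widetilde E$.
\end{itemize}
Such functions exist for all $n$, $k$, and $\gamma$.
\end{thm}

Fix $E$, $\theta$, $\gamma$, and $f$ as in the theorem until the end of this section. Define the tail integral
\begin{align*}
T(r,y):=\int_r^\infty F(\rho,y)\,d\rho=\int_{\{x\in E:\,\langle x,\theta\rangle\geq r\}}f(x+y)\,dx,
\end{align*}
and let $(R,Y)$ be a random point of $\widetilde E$ with density $F/\int f$. Its mean is the origin. In subsections 2.1 and 2.2 we estimate the distribution of $T(R,Y)$ and then apply Jensen's inequality. The lemmas are stated in the generality needed for Section 3. Subsection 2.3 deals with equality.

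\subsection{Comparing level sets with those of a cone}

Let $N\geq0$ be an integer and $-\frac1{N+1}<s\leq1$. Let $\beta$ be a random variable on $(0,\Lambda)$ with density proportional to $\tau^N\omega_s(\tau)$. Since $\tau^{N+1}e_s(\tau)\to0$ as $\tau\to\Lambda$, integration by parts gives
\begin{align*}
\int_0^\Lambda\tau^{N+1}\omega_s(\tau)\,d\tau=(N+1)\int_0^\Lambda\tau^N(1-s\tau)\,\omega_s(\tau)\,d\tau ,
\end{align*}
and both integrals are finite. Therefore
\begin{align}\label{mean}
\EE\beta=\frac{N+1}{1+(N+1)s},\qquad e_s(\EE\beta)=\big(1+(N+1)s\big)^{-\frac1s}.
\end{align}
If $1\leq i\leq n$, $N=n-i$, and $s=\frac{\gamma}{i\gamma+1}$, then $-\frac1{N+1}<s\leq1$ and
\begin{align}\label{constant}
e_s(\EE\beta)=c(n,i,\gamma).
\end{align}

\begin{lem}\label{levels}
Let $M:\R^N\to[0,1]$ be $s$-concave, with $\sup M=1$ and $0<\int M<\infty$. Put $a(\tau):=\vol_N\big(\{M>e_s(\tau)\}\big)$. Then
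\begin{align*}
\frac{\int\min\{M,e_s(\tau)\}}{\int M}\leq\PP(\beta\geq\tau)\qquad\mbox{for all}\qquad 0<\tau<\Lambda .
\end{align*}
If equality holds for almost every $\tau$, then $a(\tau)/\tau^N$ is constant on $(0,\Lambda)$.
\end{lem}

\begin{proof}
The convex function $u:=e_s^{-1}\circ M$ has infimum $0$, and $a(\tau)=\vol_N(\{u<\tau\})$. Let $0<\tau<\tau'<\Lambda$, and choose $z$ with $\delta:=u(z)<\tau$. By convexity,
\begin{align*}
\{u<\tau\}\supset(1-\lambda)z+\lambda\{u<\tau'\},\qquad\lambda:=\frac{\tau-\delta}{\tau'-\delta}.
\end{align*}
Taking volumes and letting $\delta\to0$ shows that $a(\tau)/\tau^N$ is non-increasing. Hence
\begin{align*}
\frac{\int_\tau^\Lambda a(\sigma)\,\omega_s(\sigma)\,d\sigma}{\int_\tau^\Lambda\sigma^N\omega_s(\sigma)\,d\sigma}
\leq\frac{a(\tau)}{\tau^N}\leq
\frac{\int_0^\tau a(\sigma)\,\omega_s(\sigma)\,d\sigma}{\int_0^\tau\sigma^N\omega_s(\sigma)\,d\sigma}.
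\end{align*}
This proves the inequality, because the layer cake formula gives
\begin{align*}
\int\min\{M,e_s(\tau)\}=\int_\tau^\Lambda a(\sigma)\,\omega_s(\sigma)\,d\sigma,\qquad\int M=\int_0^\Lambda a(\sigma)\,\omega_s(\sigma)\,d\sigma .
\end{align*}
If equality holds almost everywhere, then $a(\tau)\omega_s(\tau)$ and $\tau^N\omega_s(\tau)$ are proportional almost everywhere. The monotone function $a(\tau)/\tau^N$ is then constant.
\end{proof}

\subsection{Averaging over the position of the halfspace}

\begin{lem}\label{Jensen}
Let $d\geq0$, $N:=d+n-k$, and $-\frac1{N+1}<s\leq1$. Suppose $G:\R\times E^\perp\to[0,1]$ and $M:\R^d\times E^\perp\to[0,1]$ are $s$-concave, $G$ is non-increasing in its first variable, $\sup M=1$, $\int M=\int f$, and
\begin{align}\label{domination}
T(r,y)\leq\int_{\R^d}\min\{G(r,y),M(z,y)\}\,dz\qquad\mbox{for all}\qquad(r,y).
\end{align}
Then $G(0,o)\geq e_s(\EE\beta)$. If there is equality, then the function $a(\tau)/\tau^N$ of Lemma \ref{levels} is constant, and $G(R,Y)=e_s\big(\ell(R,Y)\big)$ almost surely for some affine function $\ell$.
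\end{lem}

When $d=0$, the integral in (\ref{domination}) is simply $\min\{G(r,y),M(y)\}$.

\begin{proof}
Fix $0<\tau<\Lambda$. For each $y$, the set $I_y:=\{r:G(r,y)\leq e_s(\tau)\}$ is either empty or an interval unbounded to the right. In the second case, (\ref{domination}) gives
\begin{align*}
\int_{I_y}F(r,y)\,dr=\sup_{r\in I_y}T(r,y)\leq\int_{\R^d}\min\{e_s(\tau),M(z,y)\}\,dz .
\end{align*}
Integrate in $y$, divide by $\int f=\int M$, and use Lemma \ref{levels}:
\begin{align}\label{distribution}
\PP\big(G(R,Y)\leq e_s(\tau)\big)\leq\frac{\int\min\{M,e_s(\tau)\}}{\int M}\leq\PP(\beta\geq\tau).
\end{align}

Letting $\tau\to\Lambda$, we see that $(R,Y)$ lies in the convex set $U:=\{G>0\}$ almost surely. Since $(R,Y)$ has a density, its mean $(0,o)$ is an interior point of $U$. The function $u:=e_s^{-1}\circ G$ is convex on $U$, so there is an affine $\ell\leq u$ with $\ell(0,o)=u(0,o)$. By (\ref{distribution}),
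\begin{align*}
u(0,o)=\EE\,\ell(R,Y)\leq\EE\,u(R,Y)=\int_0^\Lambda\PP\big(u(R,Y)\geq\tau\big)\,d\tau\leq\EE\beta .
\end{align*}
Applying the decreasing function $e_s$ gives the inequality. Equality forces $u(R,Y)=\ell(R,Y)$ almost surely, as well as equality in (\ref{distribution}) for almost every $\tau$.
\end{proof}

We can now prove the inequality in Theorem \ref{main}. Put
\begin{align*}
d:=0,\qquad s:=\frac{\gamma}{k\gamma+1},\qquad G:=T,\qquad M(y):=\int_{y+E}f(x)\,dx .
\end{align*}
The function $M$ is bounded by (\ref{decay}), and we multiply $f$ by a constant so that $\sup M=1$. Both $(x,y)\mapsto f(x+y)$ and $(x,r,y)\mapsto f(x+y)\chi_{\{\langle x,\theta\rangle\geq r\}}$ are $\gamma$-concave, where $x\in E$. So $M$ and $T$ are $s$-concave by the Borell--Brascamp--Lieb inequality. Condition (\ref{domination}) holds because $T(r,y)\leq M(y)$. Lemma \ref{Jensen} and (\ref{constant}) give $T(0,o)\geq c(n,k,\gamma)$, as required.

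\subsection{Equality case}

We keep the notation of the last paragraph, so $N=n-k$. The function $F$ is $\frac{\gamma}{(k-1)\gamma+1}$-concave. Let $\Omega$ be the interior of the convex set $\{F>0\}$. Both $F$ and $T$ are positive and continuous on $\Omega$.

Assume there is equality. By Lemma \ref{Jensen}, $T=e_s\circ\ell$ on $\Omega$ for an affine function $\ell$. Differentiating in $r$ gives
\begin{align}\label{F form}
F=b\,\omega_s\circ\ell\quad\mbox{on }\Omega,\qquad\mbox{where}\quad b:=\partial\ell/\partial r>0 .
\end{align}
For $y\in\Omega|E^\perp$, the line $y+\R\theta$ meets $\Omega$ in an open interval, along which $T$ decreases from $M(y)$ to $0$. This interval is therefore given by $e_s^{-1}(M(y))<\ell<\Lambda$. It follows that $0<\ell<\Lambda$ on $\Omega$, and that the sections $\Omega_\tau:=\Omega\cap\{\ell=\tau\}$ satisfy
\begin{align}\label{projection}
\Omega_\tau|E^\perp=\{y\in\Omega|E^\perp:\ M(y)>e_s(\tau)\},\qquad0<\tau<\Lambda .
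\end{align}
The right-hand side has volume $a(\tau)$. By Lemma \ref{Jensen}, $\vol_N(\Omega_\tau)$ is a positive constant multiple of $\tau^N$.

Each open convex set $\Omega\cap\{\ell<\tau\}$ thus has finite volume, and so is bounded. Hence the closure of $\Omega$ contains a point $p_0$ with $\ell(p_0)=0$. For $0<\tau<\tau'<\Lambda$, convexity gives
\begin{align*}
\frac{\tau}{\tau'}\,(\Omega_{\tau'}-p_0)\subset\Omega_\tau-p_0 .
\end{align*}
These relatively open convex sets have the same volume, so they coincide. Let $\Gamma$ be the closed cone which they generate, and let $\xi$ be the gradient of $\ell$. Then
\begin{align}\label{Omega}
\Omega=p_0+\{p\in\operatorname{int}\Gamma:\ \langle p,\xi\rangle<\Lambda\},
\end{align}
and $\langle p,\xi\rangle>0$ on $\Gamma\setminus\{o\}$ because $\Omega_\tau$ is bounded. The sets $(\Omega_\tau-p_0)|E^\perp$ increase with $\tau$ by (\ref{projection}), and they shrink to $o$ as $\tau\to0$. So $o$ is in the closure of each of them. This means that $\Gamma$ contains a non-zero multiple of $\theta$, which must be a positive multiple since $\langle\theta,\xi\rangle=b>0$. Together with (\ref{F form}), this gives the conditions in the theorem.

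Conversely, assume these conditions, and put $\ell(p):=\langle p-p_0,\xi\rangle$ and $b:=\langle\theta,\xi\rangle$. Then (\ref{Omega}) holds. Since $\Gamma+[0,\infty)\theta\subset\Gamma$, integration in $r$ gives $T=\frac mb\,e_s\circ\ell$ on $\Omega$. The $s$-concave function $M$ has the same supremum on $E^\perp$ as on the interior $\Omega|E^\perp$ of its support, so $\sup M=\sup_\Omega T=m/b$. The sections of $\Gamma$ orthogonal to $\xi$ are dilates of one another, so $\ell(R,Y)$ has the distribution of $\beta$. Therefore $\ell(0,o)=\EE\beta$, and
\begin{align*}
T(0,o)=\frac mb\,e_s(\EE\beta)=c(n,k,\gamma)\sup M .
\end{align*}

It remains to give an example. Write the points of $\R^n$ as $r\theta+x+y$ with $x\in E\cap\theta^\perp$ and $y\in E^\perp$, and define
\begin{align}\label{example}
f^*(r\theta+x+y):=
\begin{cases}
(1-\gamma r)^{\frac1\gamma}\,\chi_{\{|y|\leq r,\ |x|\leq1-\gamma r\}}&\mbox{if }\gamma<\infty,\\[2pt]
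\chi_{\{|y|\leq r,\ |x|\leq1-r\}}&\mbox{if }\gamma=\infty .
\end{cases}
\end{align}
This function is $\gamma$-concave. Its marginal on $\widetilde E$ is a multiple of $\chi_{\{|y|\leq r\}}\omega_s(br)$, where $b=k\gamma+1$ for finite $\gamma$ and $b=k$ for $\gamma=\infty$. So $f^*$ is integrable, and its centroid lies on the $\theta$-axis by symmetry. The translate $f^*(\cdot+g(f^*))$ satisfies the equality conditions, and its largest section parallel to $E$ is the central one. The proof of Theorem \ref{main} is complete.

\begin{rem}
If $\gamma\leq-\frac1{n+1}$, then the ratio in (\ref{MSZ functions}) has no positive lower bound, even among functions which have a centroid. Indeed, for each $\gamma'>-\frac1{n+1}$ the example with parameter $\gamma'$ is $\gamma$-concave and has ratio $c(n,k,\gamma')$. This tends to $0$ as $\gamma'\downarrow-\frac1{n+1}$. For $k=n$, the failure was observed in \cite{FLLMT}.
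\end{rem}

\section{Mixed Volumes of Sections}

Fix $1\leq i\leq k$, put $d:=k-i$, and let $C_1,\dots,C_d\subset E$ be non-empty compact convex sets. For compact convex $L\subset E$, define
\begin{align*}
\Phi(L):=V(L[i],C_1,\dots,C_d),\qquad\Phi(\emptyset):=0,
\end{align*}
where the mixed volume is taken in $E$. Mixed volumes are monotone, continuous, translation invariant, and positively homogeneous in each argument; see Chapter 5 of \cite{S}. As in \cite{BCF,MR}, we extend $\Phi$ to functions $h:E\to[0,\infty)$ with compact convex level sets by
\begin{align*}
\Phi(h):=\int_0^\infty\Phi\big(\{h\geq t\}\big)\,dt .
\end{align*}
Write $f_y(x):=f(x+y)$ for $x\in E$ and $y\in E^\perp$. By (\ref{decay}), the set $\{f_y\geq t\}$ lies in a ball of radius $(A/t)^{1/\alpha}$ and is empty for $t>A$. Hence $\Phi(f_y)$ is bounded uniformly in $y$.

The next theorem reduces to the inequality of Theorem \ref{main} when $i=k$.

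\begin{thm}\label{mixed}
Let $E$, $\theta$, $\gamma$, and $f$ be as in Theorem \ref{main}. Then
\begin{align*}
\Phi\big(\chi_{\theta^+}f_o\big)\geq c(n,i,\gamma)\sup_{y\in E^\perp}\Phi(f_y).
\end{align*}
For any $C_1,\dots,C_d$ with non-empty interior in $E$, the constant cannot be increased, even if the supremum is replaced by $\Phi(f_o)$.
\end{thm}

From now on we assume $i<k$ and identify $E$ with $\R^k$.

\subsection{Replacing mixed volumes with volumes of sections}

Let $H:=\{o\}\times\R^i\subset\R^d\times\R^i=\R^k$. Schwarz symmetrization about $H$ preserves volume and turns the projection $L|H$ into a section. The following lemma does the same for a general mixed volume.

\begin{lem}\label{Okounkov}
Suppose $C_1,\dots,C_d$ are lattice polytopes with non-empty interior. There is a map $\Delta$ from the non-empty compact convex subsets of $\R^k$ to themselves such that
\begin{itemize}
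\item[(a)] $\Delta(L)\subset\Delta(L')$ whenever $L\subset L'$;
\item[(b)] $(1-\lambda)\Delta(L)+\lambda\Delta(L')\subset\Delta\big((1-\lambda)L+\lambda L'\big)$ for $0<\lambda<1$;
\item[(c)] $\vol_k\big(\Delta(L)\big)=\vol_k(L)$;
\item[(d)] $\vol_i\big(\Delta(L)\cap H\big)=\vol_i\big(\Delta(L)|H\big)=\frac{k!}{i!}\,\Phi(L)$.
\end{itemize}
\end{lem}

We first recall some facts about toric varieties, for which we refer to \cite{CLS,Fu}. Call a complete rational fan in $\R^k$ {\it admissible} if it refines the normal fans of $C_1,\dots,C_d$ and its toric variety $X$ is smooth and projective. There are countably many admissible fans, and each is the normal fan of a lattice polytope. The normal fan of any rational polytope has an admissible refinement.

Every such $X$ contains the torus $\TT:=(\mathbb C^*)^k$ as a dense open subset. A lattice polytope $P$ whose normal fan is refined by the fan of $X$ defines a globally generated line bundle $\LL_P$ on $X$, which is ample if the two fans agree. The sections of $\LL_P^m$ are the Laurent polynomials whose Newton polytope lies in $mP$. Intersection numbers are given by
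\begin{align}\label{BKK}
(\LL_{P_1}\cdots\LL_{P_k})=k!\,V(P_1,\dots,P_k).
\end{align}

We also use Theorem A and Section 1 of \cite{LM}. Let $W$ be a $j$-dimensional projective variety with a full flag of irreducible subvarieties, all smooth at the final point of the flag. Successive orders of vanishing along the flag assign a vector $v(\sigma)\in\mathbb Z^j$ to each non-zero section $\sigma$ of a line bundle. For ample $\LL$, the {\it Okounkov body} $O(W,\LL)$ is the closed convex hull of the points $v(\sigma)/m$, where $m\geq1$ and $\sigma$ is a non-zero section of $\LL^m$. It is compact, and
\begin{align}\label{LM}
\vol_j\big(O(W,\LL)\big)=\frac{(\LL^j)}{j!}.
\end{align}

\begin{proof}[Proof of Lemma \ref{Okounkov}]
{\it Step 1: a valuation common to all admissible fans.} We choose Laurent polynomials $\varphi_1,\dots,\varphi_d$, with the Newton polytope of $\varphi_j$ in $C_j$, which have the following property. On every admissible $X=X_0$ and for each $j\leq d$, the section $\varphi_j$ of $\LL_{C_j}$ cuts out on $X_{j-1}$ a smooth, reduced, and irreducible divisor $X_j$ which meets $\TT$.

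Suppose $\varphi_1,\dots,\varphi_{j-1}$ have been chosen, and fix $X$. Since $C_j$ has interior points, the morphism defined by $\LL_{C_j}$ is finite-to-one on $\TT$. So the image of $X_{j-1}$ has dimension $k-j+1\geq2$. By Bertini's theorems (for irreducibility, see Theorem 3.3.1 in \cite{La}), a general $\varphi_j$ cuts out a smooth, reduced, and irreducible divisor. That divisor meets $\TT$, because a general $\varphi_j$ vanishes on no component of $X_{j-1}\setminus\TT$. A complex vector space is not a countable union of proper subvarieties, so one choice of $\varphi_j$ works for all $X$.

Put $Z:=X_d$. The set $Z\cap\TT$ does not depend on $X$, and we fix a point $q$ in it. Choose Laurent polynomials $\varphi_{d+1},\dots,\varphi_k$ so that $\varphi_1,\dots,\varphi_k$ are local analytic coordinates centred at $q$. For a Laurent polynomial $\psi\neq0$, let $v(\psi)\in\mathbb Z^k$ be the lexicographically least exponent in the power series of $\psi$ in these coordinates. Then $v(\psi\psi')=v(\psi)+v(\psi')$, and $v$ vanishes on monomials. On each $X$, this is the valuation of the flag $X_0\supset\dots\supset X_k=\{q\}$, where for $j>d$ we take $X_j$ to be the closure of the component of $\{\varphi_1=\dots=\varphi_j=0\}\subset\TT$ through $q$. Let $v'$ be the valuation on $Z$ given by the flag $X_d\supset\dots\supset X_k$.

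\smallskip
{\it Step 2: a preliminary map.} Let $\Delta_0(L)$ be the closure of the set of points $v(\psi)/t$, where $t>0$ and the Newton polytope of $\psi\neq0$ lies in a translate of $tL$. Clearly $o\in\Delta_0(L)$, and $\Delta_0$ is monotone, translation invariant, and satisfies $\Delta_0(tL)=t\Delta_0(L)$.

To verify (b) for $\Delta_0$, let the Newton polytopes of $\psi$ and $\psi'$ lie in translates of $tL$ and $t'L'$. For large $m$, put $j:=\lfloor(1-\lambda)m/t\rfloor$ and $j':=\lfloor\lambda m/t'\rfloor$. The Newton polytope of $\psi^j(\psi')^{j'}$ lies in a translate of $m\big((1-\lambda)L+\lambda L'\big)$, and
\begin{align*}
\frac{v\big(\psi^j(\psi')^{j'}\big)}{m}\longrightarrow(1-\lambda)\frac{v(\psi)}{t}+\lambda\frac{v(\psi')}{t'}\qquad\mbox{as}\qquad m\to\infty .
\end{align*}
This proves (b). The case $L=L'$ shows that $\Delta_0(L)$ is convex.

\smallskip
{\it Step 3: polytopes.} Let $P$ be a lattice polytope whose normal fan is admissible, and let $X$ be its toric variety. We claim that $\Delta_0(P)=O(X,\LL_P)$. The inclusion $\supset$ is clear. For the other, fix an integer $m_0$ such that $m_0P$ contains a translate of the unit cube. If the Newton polytope of $\psi$ lies in a translate of $tP$, then that of $\psi^j$ lies in a {\it lattice} translate of $mP$, where $m:=\lceil jt\rceil+m_0$. Some monomial multiple of $\psi^j$ is therefore a section of $\LL_P^m$. Since $jv(\psi)/m\to v(\psi)/t$ as $j\to\infty$, the claim follows. By (\ref{BKK}) and (\ref{LM}), $\Delta_0(P)$ is compact and satisfies (c).

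Now let $O_Z:=O(Z,\LL_P|_Z)\subset\R^i$. By (\ref{BKK}) and (\ref{LM}),
\begin{align*}
\vol_i(O_Z)=\frac{(\LL_P^i\cdot\LL_{C_1}\cdots\LL_{C_d})}{i!}=\frac{k!}{i!}\,\Phi(P).
\end{align*}
Property (d) for $\Delta_0(P)$ will follow from
\begin{align}\label{sandwich}
\{o\}\times O_Z\subset\Delta_0(P)\subset\R^d\times O_Z .
\end{align}
Let $\sigma\neq0$ be a section of $\LL_P^m|_Z$. By Serre's vanishing theorem, a high power $\sigma^j$ extends to a section $\psi$ of $\LL_P^{jm}$ on $X$, and $v(\psi)=\big(o,jv'(\sigma)\big)$. This gives the first inclusion.

The second inclusion is a case of Lemma 3.1 in \cite{JL}, and we recall the argument. Let $\psi$ be a section of $\LL_P^m$ with $v(\psi)=(\nu_1,\dots,\nu_d,\nu')$, where $\nu'\in\mathbb Z^i$. Divide $\psi$ by $\varphi_1^{\nu_1}$ and restrict to $X_1$, then divide by $\varphi_2^{\nu_2}$ and restrict to $X_2$, and so on. The result is a section of
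\begin{align*}
\big(\LL_P^m\otimes\LL_{C_1}^{-\nu_1}\otimes\dots\otimes\LL_{C_d}^{-\nu_d}\big)\big|_Z
\end{align*}
with valuation $\nu'$. Multiplying by sections of the bundles $\LL_{C_j}^{\nu_j}$ which do not vanish at $q$, we obtain a section of $\LL_P^m|_Z$ with valuation $\nu'$. Thus $\nu'/m\in O_Z$, and (\ref{sandwich}) is proved.

\smallskip
{\it Step 4: approximation.} Let $K$ be a convex body in $\R^k$. Approximate $K$ by a rational polytope $Q$. Then add to $Q$ a small rational multiple of a lattice polytope whose normal fan is an admissible refinement of that of $Q$. In this way we find, for any $\delta>0$, a dilate $P$ of a polytope from Step 3 such that $P\subset K\subset(1+\delta)P$ up to translations. Then
\begin{align*}
\Delta_0(P)\subset\Delta_0(K)\subset(1+\delta)\Delta_0(P).
\end{align*}
Letting $\delta\to0$ shows that $\Delta_0(K)$ is compact and satisfies (c) and (d).

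Finally, for a non-empty compact convex set $L$, define
\begin{align*}
\Delta(L):=\bigcap_{\varepsilon>0}\Delta_0\big(L+\varepsilon B_2^k\big),
\end{align*}
where $B_2^k$ is the Euclidean unit ball. Properties (a) and (b) are inherited from $\Delta_0$. Properties (c) and (d) follow from the continuity of mixed volumes, since the intersection is that of a nested family of compact sets.
\end{proof}

\subsection{Proof of the inequality}

Each $C_j$ is a decreasing limit of rational polytopes with non-empty interior. Replacing the $C_j$ by such polytopes can only increase the right-hand side in Theorem \ref{mixed}, while the left-hand sides converge to the original one by dominated convergence. By homogeneity, we may therefore assume that the $C_j$ are lattice polytopes with non-empty interior. Let $\Delta$ be the map from Lemma \ref{Okounkov}, and set $\Delta(\emptyset):=\emptyset$.

For $r\in[-\infty,\infty)$, $y\in E^\perp$, $t>0$, and $\zeta\in\R^k$, define
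\begin{align*}
L(r,y,t)&:=\{x\in E:\ f_y(x)\geq t,\ \langle x,\theta\rangle\geq r\},\\
h(\zeta,r,y)&:=\sup\big\{t>0:\ \zeta\in\Delta\big(L(r,y,t)\big)\big\},
\end{align*}
where $\sup\emptyset:=0$. Let $t_\lambda$ denote the mean of $t$ and $t'$ appearing in (\ref{gamma def}). The $\gamma$-concavity of $f$ gives
\begin{align*}
(1-\lambda)L(r,y,t)+\lambda L(r',y',t')\subset L\big((1-\lambda)r+\lambda r',\,(1-\lambda)y+\lambda y',\,t_\lambda\big).
\end{align*}
By (a) and (b), $h$ is $\gamma$-concave on $\R^k\times\R\times E^\perp$, and $h(\cdot,-\infty,\cdot)$ is $\gamma$-concave on $\R^k\times E^\perp$. Property (a) also shows that $h$ is non-increasing in $r$, and that
\begin{align*}
\{h(\cdot,r,y)>t\}\subset\Delta\big(L(r,y,t)\big)\subset\{h(\cdot,r,y)\geq t\}.
\end{align*}
So for $z\in\R^d=H^\perp$, the layer cake formula gives
\begin{align*}
S(z,r,y):=\int_{z+H}h(\zeta,r,y)\,d\zeta=\int_0^\infty\vol_i\Big(\Delta\big(L(r,y,t)\big)\cap(z+H)\Big)\,dt .
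\end{align*}

Put
\begin{align*}
G(r,y):=S(o,r,y),\qquad M(z,y):=S(z,-\infty,y),\qquad s:=\frac{\gamma}{i\gamma+1}.
\end{align*}
Property (d) implies $S(z,r,y)\leq S(o,r,y)$, as well as
\begin{align}\label{identify}
G(0,o)=\frac{k!}{i!}\,\Phi\big(\chi_{\theta^+}f_o\big),\qquad\sup M=\frac{k!}{i!}\sup_{y\in E^\perp}\Phi(f_y)<\infty .
\end{align}
The functions $G$ and $M$ are $s$-concave by the Borell--Brascamp--Lieb inequality in $\R^i$. Moreover, $G$ is non-increasing in $r$, and $G(r,y)\leq M(o,y)$. Property (c) yields
\begin{align*}
T(r,y)=\int_0^\infty\vol_k\big(L(r,y,t)\big)\,dt=\int_{\R^d}S(z,r,y)\,dz\leq\int_{\R^d}\min\{G(r,y),M(z,y)\}\,dz .
\end{align*}
The same equalities with $r=-\infty$, integrated in $y$, give $\int M=\int f$.

After multiplying $f$ by a constant so that $\sup M=1$, all the hypotheses of Lemma \ref{Jensen} hold, with $N=d+n-k=n-i$. That lemma, (\ref{constant}), and (\ref{identify}) give the inequality in Theorem \ref{mixed}.

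\begin{rem}
No algebraic geometry is needed for intrinsic volumes. For any $i$-dimensional subspace $H\subset E$, Schwarz symmetrization about $H$ satisfies (a)--(d) with $\vol_i(L|H)$ in place of $\frac{k!}{i!}\Phi(L)$. The argument above therefore applies to the functional $L\mapsto\vol_i(L|H)$. One then fixes $y$ and averages over $H$ using Kubota's formula.
\end{rem}

\subsection{Sharpness}

Let $C_1,\dots,C_d$ have non-empty interior, and choose an $i$-dimensional subspace $H\subset E$ containing $\theta$. Then $\Phi(L)=\kappa\vol_i(L)$ for all compact convex $L\subset H$, where $\kappa>0$ does not depend on $L$; see Theorem 5.3.1 in \cite{S}.

Let $f$ be the centred translate of the function (\ref{example}), constructed for the subspace $H$ in place of $E$. For $0<\varepsilon\leq1$, let $A_\varepsilon$ be the linear map which multiplies $E\cap H^\perp$ by $1/\varepsilon$ and fixes its orthogonal complement. The function $f^\varepsilon:=f\circ A_\varepsilon$ is $\gamma$-concave and has its centroid at the origin. As $\varepsilon\downarrow0$, the compact sets $\{f^\varepsilon\geq t\}\cap E$ decrease to $\{f\geq t\}\cap H$. By dominated convergence,
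\begin{align*}
\lim_{\varepsilon\to0}\frac{\Phi\big(\chi_{\theta^+}f^\varepsilon_o\big)}{\Phi(f^\varepsilon_o)}=\frac{\kappa\int_{H\cap\theta^+}f(x)\,dx}{\kappa\int_Hf(x)\,dx}=c(n,i,\gamma).
\end{align*}
This finishes the proof of Theorem \ref{mixed}. We have not examined whether equality can be attained when $i<k$.

\section{Sections of Convex Bodies}

We now take $\gamma=\infty$ and $f=\chi_K$. Below, a $0$-dimensional convex body is a point.

\begin{cor}\label{bodies}
Let $K\subset\R^n$ be a convex body with $g(K)=o$, let $E$ be a $k$-dimensional subspace, and let $\theta\in E\cap S^{n-1}$. Then
\begin{align*}
\frac{\vol_k(K\cap E\cap\theta^+)}{\max_{y\in E^\perp}\vol_k\big(K\cap(y+E)\big)}\geq\left(\frac{k}{n+1}\right)^k .
\end{align*}
Equality holds exactly when $K=\conv(D_0,D_1)$, where
\begin{itemize}
\item $D_0$ is a $(k-1)$-dimensional convex body in a translate of $E\cap\theta^\perp$;
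\item $D_1$ is an $(n-k)$-dimensional convex body;
\item $D_1$ meets $D_0+E$ at a point where $\langle\cdot,\theta\rangle$ is larger than its value on $D_0$.
\end{itemize}
\end{cor}

\begin{proof}
The inequality is Theorem \ref{main}. Here $s=1/k$ and $\omega_s(\tau)=(1-\tau/k)^{k-1}$, so the equality conditions of that theorem read as follows:
\begin{itemize}
\item $K|\widetilde E=\conv(p_0,B)$, where $B$ is an $(n-k)$-dimensional convex body which meets the ray $p_0+(0,\infty)\theta$;
\item $F=m\mu^{k-1}$ on the interior $\Omega$ of $K|\widetilde E$, where $\mu$ is the affine function equal to $1$ at $p_0$ and to $0$ on $B$.
\end{itemize}

Suppose $K=\conv(D_0,D_1)$ as in the statement. Let $p_0$ be the point $D_0|\widetilde E$, and let $B:=D_1|\widetilde E$. Since $K|\widetilde E$ has dimension $n-k+1$, the projection onto $\widetilde E$ is injective on $D_1$, and $p_0$ is not in the affine hull of $B$. The fibre of $K$ over $p\in\Omega$ is then a translate of $\mu(p)D_0$, so both conditions hold.

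Conversely, assume the two conditions. For $k=1$ there is nothing to prove. For $k\geq2$ and $p\in\Omega$, put $K_p:=(K-p)\cap E\cap\theta^\perp$. Convexity gives
\begin{align*}
K_{(1-\lambda)p+\lambda p'}\supset(1-\lambda)K_p+\lambda K_{p'},
\end{align*}
while $\vol_{k-1}(K_p)^{1/(k-1)}$ is affine in $p$. By the Brunn--Minkowski inequality and its equality case, the bodies $K_p$ are homothetic and the inclusion is an equality. Thus $K_p=\mu(p)D+\phi(p)$, where $D\subset E\cap\theta^\perp$ is a fixed $(k-1)$-dimensional convex body with centroid $o$, and $\phi(p):=g(K_p)$ is affine in $p$. Extend $\phi$ affinely to $\widetilde E$. As $K$ is the closure of $\bigcup_{p\in\Omega}(p+K_p)$, we get $K=\conv(D_0,D_1)$ with
\begin{align*}
D_0:=p_0+\phi(p_0)+D,\qquad D_1:=\{p+\phi(p):\ p\in B\}.
\end{align*}
These sets have the required properties.
\end{proof}

\begin{cor}\label{intrinsic}
Let $K$, $E$, and $\theta$ be as in Corollary \ref{bodies}, and let $1\leq i\leq k$. Inequality (\ref{intro mixed}) holds for all non-empty compact convex sets $C_1,\dots,C_{k-i}\subset E$. In particular,
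\begin{align*}
\frac{V_i(K\cap E\cap\theta^+)}{\max_{y\in E^\perp}V_i\big(K\cap(y+E)\big)}\geq\left(\frac{i}{n+1}\right)^i ,
\end{align*}
and this constant is optimal.
\end{cor}

\begin{proof}
Apply Theorem \ref{mixed} to $\chi_K$. When every $C_j$ is the unit ball of $E$, the functional $\Phi$ is a positive multiple of $V_i$. For $\gamma=\infty$, the functions used to prove sharpness are characteristic functions of convex bodies.
\end{proof}

\begin{rem}
The Schwarz symmetral of $K$ about $E$ has its centroid at the origin and meets $E$ in $K|E$. So Corollary \ref{intrinsic} also extends the inequality for projections from \cite{SZ} to all mixed volumes:
\begin{align*}
\Phi\big((K|E)\cap\theta^+\big)\geq\left(\frac{i}{n+1}\right)^i\Phi(K|E).
\end{align*}
\end{rem}

\begin{rem}
The dual volume $\widetilde V_i(L)$ of $L\subset E$ is a constant multiple of the average of $\vol_i(L\cap H)$ over the $i$-dimensional subspaces $H\subset E$. Apply Corollary \ref{bodies} to each $H$ not orthogonal to $\theta$, with the unit vector in the direction of $\theta|H$, and average as in \cite{SY}. This gives
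\begin{align*}
\widetilde V_i(K\cap E\cap\theta^+)\geq\left(\frac{i}{n+1}\right)^i\widetilde V_i\big((K-x)\cap E\big)\qquad\mbox{for all}\qquad x\in K .
\end{align*}
The case $x=o$ is the inequality for sections in Theorem 3 of \cite{SY}.
\end{rem}

\end{document}
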